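\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oH}{{\mathbb H}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddJ}{\partial\partial_J}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Singularities of hypercomplex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that a hypercomplex structure forces singularities to be rational and Gorenstein. This holds for the normalised twistor fibres of any stratified hypercomplex manifold with a twistor space, and for any normal isolated singularity of complex dimension at least four with a hypercomplex punctured neighbourhood. Such singularities need not be symplectic. In contrast, a normal complex space with an arbitrary hyperk\"ahler metric on its regular locus has symplectic singularities.
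\end{abstract}

\maketitle

A hypercomplex manifold is a complex manifold in a $2$-sphere of ways, and the natural singular examples are, similarly, complex spaces. Since hypercomplex structures are not described by coordinates and equations, it is not clear which singularities these complex spaces can have. The familiar examples are hyperk\"ahler, and one studies them through the metric or the holomorphic symplectic form. A general hypercomplex structure provides neither of these, nor even a holomorphic volume form. In this paper we prove that its singularities are nevertheless rational and Gorenstein, in each of the following situations:
\begin{itemize}
\item the space is stratified by hypercomplex manifolds, and the twistor spaces of the strata fit together into a complex space;
\item the singularities are isolated, and the real dimension is at least eight.
\end{itemize}

We first describe what is known. Verbitsky \cite{V1} proved that hypercomplex varieties, in his sense, have smooth normalisations. Bielawski \cite{Bie} introduced the wider class of hypercomplex analytic spaces, motivated by finite quotients, singular hyperk\"ahler quotients, and Coulomb branches. He constructed their twistor spaces when the complexification is normal, and showed that the singular locus then has real codimension at least four. More is known in the presence of a symplectic form or a metric. A normal space with a holomorphic symplectic form on its regular locus has symplectic singularities \cite{Bea}, provided that the singular locus has complex codimension at least four \cite{Fle}. Hallgren and Sz\'ekelyhidi \cite{HS} show that a K\"ahler--Einstein metric on the regular locus forces log terminal singularities, under assumptions on the behaviour of the metric near the singular set. In the opposite direction, Odaka \cite{Oda}, extending his work with Namikawa \cite{NO}, has shown that every algebraic symplectic singularity carries a hyperk\"ahler metric.

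Our first result concerns stratified hypercomplex manifolds $X$ such that $X\times S^2$ is a complex space (Definition \ref{def}). Following \cite{Bie}, we view $X$ inside the Douady space of sections. We do not require $X$ to be real analytic, and we impose no condition on the families of sections passing through singular points. It turns out that $X$ is automatically semianalytic, and that the normalisation of every twistor fibre has rational Gorenstein singularities (Theorem \ref{main}). The reason is that all fibres induce equivalent measures on $X$. If these had infinite mass, the space of sections would have a boundary divisor carrying a moving family of fibrations defined by logarithmic forms, and Hodge theory forbids this.

For isolated singularities we can dispense with the twistor space. If $(Y,o)$ is a normal isolated singularity of complex dimension at least four, and the complex structure of $Y\setminus\{o\}$ belongs to a hypercomplex structure, then $(Y,o)$ is rational and Gorenstein (Theorem \ref{isolated}). Nothing is assumed about the other complex structures near $o$. Here the main tool is a mass estimate for the quaternionic Monge--Amp\`ere operator of Alesker and Verbitsky \cite{AV}.

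If the regular locus of a normal complex space is hyperk\"ahler, then the singularities are symplectic, whatever their dimension and however the metric degenerates (Theorem \ref{hk}). Together with Odaka's theorem, this characterises algebraic symplectic singularities as those admitting a hyperk\"ahler metric. Without a metric this conclusion is false: we exhibit isolated hypercomplex singularities, with twistor spaces, which have no symplectic form. Such isolated singularities cannot, however, occur on a compact K\"ahler space with hypercomplex regular locus and finite singular set (Theorem \ref{compact}).

One case remains open. If there is neither a metric nor a twistor space, we do not know whether our conclusion holds for non-isolated singularities, or for surfaces.

\section{Background material}

\subsection{Complex spaces\label{spaces}}

Complex spaces are reduced. Resolutions are projective, and are taken over relatively compact open sets, which we shrink when necessary. We use \cite{KM} for the standard theory of singularities, and \cite{Fuj} for its analytic version. A normal space $Y$ is rational and Gorenstein if and only if $K_Y$ is a line bundle, the local generators of which extend holomorphically to a resolution \cite[Cor.\ 5.24]{KM}. It has {\em symplectic singularities} if $\Reg(Y)$ has a holomorphic symplectic form which extends holomorphically to a resolution.

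Let $Y^\circ\subset \Reg(Y)$ be the complement of a nowhere dense analytic set. A {\em resolution of $(Y,Y^\circ)$} is a resolution $f:\tilde Y\to Y$ which is an isomorphism over $Y^\circ$, and such that $E=\tilde Y\setminus Y^\circ=\bigcup E_i$ is a simple normal crossing (snc) divisor. The kernel of $H^2(\tilde Y,\oZ)\to H^2(Y^\circ,\oZ)$ is generated by the classes of the $E_i$. Hence a line bundle on $\tilde Y$, which is topologically trivial on $Y^\circ$, can be written as
\begin{equation} L\otimes\sO(A),\qquad A=\sum a_iE_i,\quad a_i\in\oZ,\quad c_1(L)=0\in H^2(\tilde Y,\oZ).\label{LA}\end{equation}
The following is a variant of a known fact about numerically Gorenstein singularities (cf.\ \cite{BdFFU}).

\begin{lemma} Let $Y$ be normal, and let $Y\setminus Y^\circ$ have codimension at least two. If $K_{\tilde Y}$ has the form \eqref{LA} with $A\geq 0$, then $Y$ is rational and Gorenstein.\label{Gor}
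\end{lemma}
\begin{proof} We may assume that $Y$ is Stein. Write $L=\exp\lambda$ with $\lambda\in H^1(\tilde Y,\sO)$. The relative Kawamata--Viehweg theorem gives $H^1(\tilde Y,\sO(A))=H^1(\tilde Y,K_{\tilde Y}\otimes L^{-1})=0$. The restriction of $\lambda$ to $Y^\circ$ factors through this group, and so $K_{Y^\circ}\simeq L|_{Y^\circ}$ is holomorphically trivial. A trivialising section generates $K_Y$. Its divisor on $\tilde Y$ is exceptional and numerically equivalent to $A$ over $Y$. By the negativity lemma it equals $A$, and so it is effective.
\end{proof}

\subsection{Positive forms on hypercomplex manifolds\label{positive}}

Let $(M,I,J,K)$ be a hypercomplex manifold of real dimension $4n$. Types of forms refer to $I$, and we say that the hypercomplex structure is {\em compatible} with $I$. The map $\tau(\alpha)=J\bar\alpha$ is an antilinear automorphism of the algebra of forms. It preserves types, and $\tau^2=-1$ on $1$-forms. The odd derivation $\partial_J=\tau\partial\tau^{-1}$ anticommutes with $\partial$ \cite{V2}. Since $J$ acts trivially in top degree, Stokes' theorem holds for $\partial_J$. Consequently,
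\begin{equation}\int \ddJ\alpha\wedge\gamma=\int\alpha\wedge\ddJ\gamma\label{parts}\end{equation}
for forms $\alpha,\gamma$ of even degree, if $\alpha$ has compact support.

Following \cite{AV}, we call a $(2,0)$-form {\em positive} if it is pointwise a sum of terms $\alpha\wedge\tau\alpha$, $\alpha\in\Lambda^{1,0}$. Sums of products of such forms are also called positive. Elements of $GL(n,\oH)$ have positive complex determinant, so the positive $(2n,0)$-forms make up a ray in each fibre of $K_M$. In particular, $K_M$ is topologically trivial, and $\gamma\wedge\bar\Omega\geq 0$ for positive $(2n,0)$-forms $\gamma,\Omega$.

In holomorphic coordinates $\partial\tau dz_k=\ddJ\bar z_k=0$. Hence, for a real function $u$,
$$\ddJ u=\sum u_{j\bar k}\,dz_j\wedge\tau dz_k.$$
This form is positive if $u$ is plurisubharmonic, and then (cf.\ \cite{Sro})
\begin{equation} (\ddJ u)^n=p\,dz,\qquad |p|\geq \sqrt{\det(u_{j\bar k})},\label{det}\end{equation}
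where $dz=dz_1\wedge\dots\wedge dz_{2n}$. Indeed, we may assume that $h=(u_{j\bar k})$ is definite. The form $\ddJ u$ depends only on $h^\prime=\frac12(h+J^\ast h)$, and a quaternionic $h^\prime$-orthonormal coframe gives $|p|=2^nn!\sqrt{\det h^\prime}$. Now use $h^\prime\geq h/2$.

We call a nowhere zero positive $(2n,0)$-form $\Omega$ {\em admissible} if, locally, $\Omega=e^{\varphi+i\theta}dz$ with $\theta$ real and $\varphi$ plurisubharmonic. Any Hermitian metric on $K_M$ with semipositive curvature yields such a form, namely the positive section of norm one.

\begin{lemma} If $\Omega$ is admissible, then $\ddJ\bar\Omega=P\wedge\bar\Omega$ with $P$ positive. Explicitly, $P=\ddJ\varphi+\alpha\wedge\tau\alpha$, where $\partial\bar\Omega=\alpha\wedge\bar\Omega$.\label{P}
\end{lemma}
\begin{proof} We have $\alpha=\partial(\varphi-i\theta)$ and $\tau\alpha=\partial_J(\varphi+i\theta)$. Since $\tau\bar\Omega=\bar\Omega$, we also have $\partial_J\bar\Omega=\tau\alpha\wedge\bar\Omega$. Therefore
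\begin{align*}\ddJ\bar\Omega&=\bigl(\ddJ(\varphi+i\theta)+\alpha\wedge\tau\alpha\bigr)\wedge\bar\Omega,\\
-\partial_J\partial\bar\Omega&=\bigl(\ddJ(\varphi-i\theta)+\alpha\wedge\tau\alpha\bigr)\wedge\bar\Omega.\end{align*}
The left-hand sides are equal, and we take the average.
\end{proof}

\subsection{Logarithmic forms}

Let $V$ be a connected projective manifold with an snc divisor $D$, and let $\mathcal M$ be a topologically trivial line bundle on $V$, equipped with its flat unitary connection. Every global section of $\varOmega^p_V(\log D)\otimes \mathcal M$ is closed, and a nonzero one is not exact on $V\setminus D$ \cite{Del,Tim}. This implies that fibrations defined by logarithmic forms cannot move. Here and below, a statement holds for {\em general} $\zeta$ if it holds outside a countable set.

\begin{lemma} Let $\dim V=2c>0$, let $\Delta$ be a disc, and let $h_1,\dots,h_c$ be meromorphic functions on $V\times\Delta$. Put
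$\delta_\zeta=dh_1(\cdot,\zeta)\wedge\dots\wedge dh_c(\cdot,\zeta)$.
Suppose that, for general $\zeta$, some meromorphic multiple $\theta_\zeta$ of $\delta_\zeta$ is a nonzero global section of $\varOmega^c_V(\log D)\otimes \mathcal M$. Then $\delta_\zeta\wedge\delta_{\zeta^\prime}$ vanishes identically.\label{rigid}
\end{lemma}
\begin{proof} Choose a smooth projective modification $Q\to V\times \Delta$, such that the preimage $D_Q$ of $D\times\Delta$ is snc and $p=(h_1,\dots,h_c,\zeta):Q\to(\oP^1)^c\times\Delta$ is holomorphic. The map $p$ is proper and surjective. Over a dense open set it is a submersion on $Q$ and on all strata of $D_Q$. There, $Q\setminus D_Q$ is a locally trivial smooth fibration.

Take $(b,\zeta)$ in this set with $\zeta$ general, and pull back the fixed form $\theta_\zeta$ by $Q\to V$. The result is a closed logarithmic form, which vanishes on the fibre over $(b,\zeta)$. It is therefore exact on all neighbouring fibres of $Q\setminus D_Q$. The fibres of $p$ are projective, so it vanishes on the neighbouring fibres. Thus $\delta_\zeta\wedge\delta_{\zeta^\prime}=0$ on a nonempty open set of points $(v,\zeta^\prime)\in V\times\Delta$, and hence everywhere. This holds for a dense set of $\zeta$, and the claim follows.
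\end{proof}

\section{Twistorial hypercomplex spaces}

\begin{definition} A {\em twistorial hypercomplex space} of dimension $4n$ is a locally compact Hausdorff space $X$ with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$, together with the structure of a complex space on $Z=X\times\oP^1$, such that:
\begin{enumerate}[label=(\roman*)]
\item the projection $\pi:Z\to\oP^1$ and the sections $s_x(\zeta)=(x,\zeta)$ are holomorphic, and $\sigma(x,\zeta)=(x,-1/\bar\zeta)$ is antiholomorphic;
\item each $X_j\times\oP^1$ is an analytic subset of $Z$;
\item each $S_j=X_j\setminus X_{j-1}$ is a (possibly empty) hypercomplex manifold of dimension $4j$, and the subspace $S_j\times\oP^1$ of $Z$ is its twistor space;
\item $X^\circ=S_n$ is dense in $X$.
\end{enumerate}\label{def}
\end{definition}
\begin{remark} The quotient of a hypercomplex manifold by a finite triholomorphic group is such a space, with $Z$ the quotient of the twistor space. In contrast to \cite{Bie}, we use the quotient itself and not its real analytic closure. If (iv) fails, we can apply our results to the closures of the strata.
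\end{remark}

We write $Z^\circ=X^\circ\times\oP^1$ and $Z_\zeta=\pi^{-1}(\zeta)$. The holomorphic sections of $\pi$ form a complex space with the topology of uniform convergence \cite{Dou}. For $x\in X^\circ$, the normal bundle of $s_x$ is $\sO(1)^{\oplus 2n}$, so this space is smooth of dimension $4n$ at $s_x$. Let $\Gamma$ be the union of its irreducible components which contain such a section. Let $\Gamma^\circ\subset\Reg(\Gamma)$ consist of the sections lying in $Z^\circ$. Its complement is a nowhere dense analytic set, and the sections with normal bundle $\sO(1)^{\oplus 2n}$ are dense in it.

\begin{proposition} The map $x\mapsto s_x$ identifies $X$ with a closed semianalytic subset of $\Gamma^\sigma$.
\end{proposition}
\begin{proof} As in \cite[\S 1.2]{Bie}, evaluation at $\zeta=0$ is a continuous retraction of the space of sections onto $X$. Hence $X$ is closed in that space, and (iv) gives $X\subset\Gamma^\sigma$. The set $X^\circ=X\cap\Gamma^\circ$ is open and closed in the semianalytic set $(\Gamma^\circ)^\sigma$. Therefore $X^\circ$ and its closure $X$ are semianalytic \cite[\S 2]{BM}.
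\end{proof}

\begin{theorem} Let $X$ be a twistorial hypercomplex space. For every $\zeta\in\oP^1$, the normalisation of $Z_\zeta$ is rational and Gorenstein.\label{main}
\end{theorem}

The statement is local in $X$. We begin by constructing a volume form on the space of sections.

Let $f:\tilde Z\to Z$ be a resolution of $(Z,Z^\circ)$, with boundary $E=\bigcup E_i$. As a smooth bundle, the vertical tangent bundle of $Z^\circ$ is $T^{1,0}X^\circ\otimes\sO(1)$. Hence $K_{Z^\circ/\oP^1}\otimes\sO(2n)$ is topologically trivial, and we can write $K_{\tilde Z/\oP^1}\otimes\sO(2n)$ in the form \eqref{LA}. In other words, there is a meromorphic fibrewise volume form $\Theta$ with values in $L^{-1}\otimes\sO(2n)$ and with divisor $\sum a_iE_i$. After choosing a smooth Hermitian metric on this bundle, the restriction of $\Theta\wedge\bar\Theta$ to $Z_\zeta^\circ$ becomes a measure $\mu_\zeta$ on $X^\circ$.

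Let $\tilde\Gamma$ be a $\sigma$-equivariant resolution of $(\Gamma,\Gamma^\circ)$, with boundary $D=\bigcup D_k$. Evaluation of sections is a meromorphic map $\Phi:\tilde\Gamma\times\oP^1\dashrightarrow\tilde Z$. Let $\mathcal G$ be a resolution of its graph. We have $H^1(\mathcal G,\sO)=H^1(\tilde\Gamma\times\oP^1,\sO)=H^1(\tilde\Gamma,\sO)$. Therefore the pullback of $L^{-1}$ to $\mathcal G$ is isomorphic to the pullback of a topologically trivial line bundle $\mathcal M$ on $\tilde\Gamma$. We fix such an isomorphism. Writing $\Phi_\zeta=\Phi(\cdot,\zeta)$ and using the standard trivialisation of $\sO(2n)$ over $\C$, we obtain $\mathcal M$-valued $2n$-forms $\Phi_\zeta^\ast\Theta$ on $\Gamma^\circ$.

\begin{lemma} There is a meromorphic section $\nu$ of $K_{\tilde\Gamma}\otimes \mathcal M^2$, holomorphic on $\Gamma^\circ$, such that
\begin{equation}\Phi_\zeta^\ast\Theta\wedge\Phi_{\zeta^\prime}^\ast\Theta=(\zeta-\zeta^\prime)^{2n}\,\nu.\label{nu}\end{equation}
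Near any point of $X$, each $\mu_\zeta$ is bounded above and below by positive multiples of the measure $|\nu|$ on $X^\circ$.\label{measure}
\end{lemma}
\begin{proof} Consider a section in $\Gamma^\circ$ with normal bundle $\C^{2n}\otimes\sO(1)$. Tangent vectors to $\Gamma$ at this section are polynomials $a+\zeta b$ with $a,b\in\C^{2n}$. Along the section, $\Theta$ is a nowhere zero section of a trivial line bundle. It is therefore a constant volume form $\epsilon$ on $\C^{2n}$, with values in a fibre of $\mathcal M$. Thus $\Phi_\zeta^\ast\Theta=(a+\zeta b)^\ast\epsilon$, and \eqref{nu} holds with $\nu=a^\ast\epsilon\wedge b^\ast\epsilon$. Such sections are dense, which proves the first claim.

The tangent space of $X^\circ$ is given by $b=ja$, where $j$ is antilinear and $j^2=-1$. The real determinant of $j$ is $1$, and that of $1+\zeta j$ is $(1+|\zeta|^2)^{2n}$. Hence $\mu_\zeta$ would be equal to $|\nu|$, had we used the Fubini--Study metric on $\sO(2n)$ and a metric on $\mathcal M$ in place of one on $L^{-1}$. Both choices give continuous metrics on the same line bundle over $\mathcal G$, and $\mathcal G\to\Gamma$ is proper. The second claim follows.
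\end{proof}

\begin{proposition} Every point of $X$ has a neighbourhood of finite $|\nu|$-measure.\label{finite}
\end{proposition}
\begin{proof} Suppose that the closed set $N\subset X\setminus X^\circ$ of points without such a neighbourhood is nonempty.

\smallskip
{\em Step 1: $N$ is generically a hypercomplex manifold.} For general $\zeta$, the fibre $\tilde Z_\zeta$ is smooth and transverse to all strata of $E$. Let $W$ be the union of the analytic sets $f(E_i)$, taken over those $E_i$ which have $a_i\leq -1$ and do not lie in a fibre. For general $\zeta$, the measure $\mu_\zeta$ fails to be locally finite exactly along $W\cap Z_\zeta$. By Lemma \ref{measure} this set is $N\times\{\zeta\}$. Taking closures, we obtain $W=N\times\oP^1$.

Let $j$ be maximal with $N\cap S_j\neq\emptyset$. Then $N\cap S_j$ is open in $N$, and is an analytic subset for each complex structure of $S_j$. Near a smooth point it is therefore a hypercomplex submanifold. After shrinking $X$, we may assume that $N$ is a connected hypercomplex manifold with twistor space $W$. Let $d$ be the complex dimension of the fibres of $W$, and put $c=2n-d>0$.

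\smallskip
{\em Step 2: the choice of a point and of an exponent.} Let $\fa$ be the ideal of $W$ in $Z$, and put $g_i=\ord_{E_i}\fa$. Near a point of $W$, choose holomorphic functions $y=(y_1,\dots,y_d)$ on $Z$ such that $(y,\zeta)$ are coordinates on $W$. By Sard's theorem, we can find a point $w_0=(x_0,\zeta_0)\in W$, with $\zeta_0$ general, such that $(y,\zeta)$ is a submersion on $\tilde Z$ and on all strata of $E$ near $f^{-1}(w_0)$. We may also assume that $\fa$ vanishes to order exactly $g_i$ along each component of $E_i\cap\tilde Z_{\zeta_0}$.

From now on we work over a small Stein neighbourhood of $w_0$ in $Z$, and keep only the $E_i$ meeting $f^{-1}(w_0)$. We restrict $\zeta$ to a disc $\Delta\ni\zeta_0$ and $\Gamma$ to a neighbourhood of $s_{x_0}$, so small that evaluation takes values in this neighbourhood of $w_0$.

At least one $a_i$ is negative, and $a_i<0$ implies $g_i>0$. Let $\kappa\geq0$ be the smallest number such that
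\begin{equation} a_i+1+\kappa g_i\geq 0\quad\text{for all } i.\label{kappa}\end{equation}
It is rational, and equality holds for some $i$. Write $|\fa|$ for the norm of a system of generators of $\fa$. The case of equality shows that
\begin{equation}\int_{U\cap X^\circ}|\fa|^{2\kappa}(x,\zeta_0)\,d\mu_{\zeta_0}(x)=\infty\quad\text{for every neighbourhood $U$ of $x_0$.}\label{diverge}\end{equation}

\smallskip
{\em Step 3: a distinguished divisor.} Let $e_k$ be the order of $\nu$ along $D_k$, and $b_k$ the order of $\Phi^\ast\fa$ along $D_k\times\Delta$. Near a point of $\tilde\Gamma^\sigma$, we can choose equations $u_k$ of the branches of $D$, which on $\tilde\Gamma^\sigma$ are real coordinates or pairs of conjugate complex coordinates. By Lemma \ref{measure}, the measure in \eqref{diverge} is at most $\prod|u_k|^{e_k+2\kappa b_k}$ times a smooth measure. This is locally integrable if all exponents exceed $-1$. Since $\tilde\Gamma\to\Gamma$ is proper, some component, say $D_0$, satisfies
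\begin{equation} e_0+1\leq -2\kappa b_0.\label{D0}\end{equation}

We now prove the opposite inequality. Fix any $k$, and a point of $D_k\times\Delta$ at which $\Phi$ is holomorphic. Let $q\in\tilde Z$ be its image. Since $f$ is projective and $(y,\zeta)$ is a submersion on the strata, there are meromorphic functions $h_1,\dots,h_c$ on $\tilde Z$, each of which is at $q$ a unit or an equation of some $E_i$, such that
\begin{equation}\Theta=\phi\; dy\wedge d\log h_1\wedge\dots\wedge d\log h_c,\qquad dy=dy_1\wedge\dots\wedge dy_d,\label{frame}\end{equation}
where the meromorphic section $\phi$ of $L^{-1}$ has divisor $\sum(a_i+1)E_i$ near $q$. Let $m_i\geq0$ be the multiplicity of $D_k\times\Delta$ in $\Phi^\ast E_i$. Then $b_k\geq\sum g_im_i$, and \eqref{kappa} gives
\begin{equation}\ord_{D_k\times\Delta}\Phi^\ast\phi=\sum(a_i+1)m_i\geq-\kappa b_k.\label{order}\end{equation}

Fix the $h_j$ and $\phi$ obtained for $k=0$. The pullbacks of $dy_j$ and $d\log h_j$ are logarithmic along $D_0$. Substituting \eqref{frame} into \eqref{nu} and comparing \eqref{order} with \eqref{D0}, we conclude that:
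\begin{enumerate}[label=(\alph*)]
\item $\Phi^\ast\phi$ has order exactly $-\kappa b_0$ along $D_0\times\Delta$;
\item the wedge product of the pullbacks of $dy\wedge\bigwedge d\log h_j$ by $\Phi_\zeta$ and by $\Phi_{\zeta^\prime}$ has a nonzero residue along $D_0$, for general $\zeta\neq\zeta^\prime$.
\end{enumerate}

Moreover $b_0>0$. Otherwise a dense open subset of $D_0\times\Delta$ would map outside $f^{-1}(W)$, where $\Theta$ is holomorphic, and \eqref{nu} would give $e_0\geq0$. Therefore $D_0$ maps to the space $N^\C$ of sections of $W$. Near $s_{x_0}$ this is a manifold of dimension $2d$, and the functions $y\circ\Phi_\zeta$, $y\circ\Phi_{\zeta^\prime}$ are local coordinates on it for $\zeta\neq\zeta^\prime$. By (b) their differentials are independent on $D_0$. Hence the projective map $D_0\to N^\C$ is generically a submersion.

\smallskip
{\em Step 4: passage to the normal bundle.} A meromorphic function $h$ of order $m$ along $D_0$ has a leading term $\hat h$. This is a meromorphic function on the normal bundle of $D_0$, homogeneous of degree $m$. Similarly, a section of $\varOmega^p_{\tilde\Gamma}(\log D)|_{D_0}$ is the same as a $\C^\ast$-invariant logarithmic form on the normal bundle. Under this identification $d\log h$ becomes $d\log\hat h$.

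Let $\hat h_{j,\zeta}$ and $\hat\phi_\zeta$ be the leading terms of $\Phi_\zeta^\ast h_j$ and $\Phi_\zeta^\ast\phi$. For general $\zeta$ they are the restrictions of the leading terms along $D_0\times\Delta$, and so they depend meromorphically on $\zeta$. By pulling back a suitable generator of $\fa$ by one fixed general $\Phi_{\zeta_1}$, we also obtain a holomorphic function $g$ on $\tilde\Gamma$ with
\begin{equation}\ord_{D_0}g=b_0,\qquad \ord_{D_k}g\geq b_k\quad\text{for all } k.\label{g}\end{equation}

Let $F$ be a connected component of a fibre of $D_0\to N^\C$. For almost every fibre, $F$ is a projective manifold of dimension $2c-1$, all strata of $D$ in $D_0$ are submersive over $N^\C$ along $F$, and the above leading terms have nonzero meromorphic restrictions over $F$. Let $\bar F$ be the $\oP^1$-bundle over $F$ compactifying the normal bundle of $D_0$. Its boundary consists of the zero section, the infinity section, and the preimages of the $D_k\cap F$, $k\neq0$. On $\bar F$ we consider
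$$\delta_\zeta=d\hat h_{1,\zeta}\wedge\dots\wedge d\hat h_{c,\zeta},\qquad \theta_\zeta=\hat g^{\,\kappa}\,\hat\phi_\zeta\; d\log\hat h_{1,\zeta}\wedge\dots\wedge d\log\hat h_{c,\zeta}.$$
Since $y\circ\Phi_\zeta$ and $y\circ\Phi_{\zeta^\prime}$ are coordinates on $N^\C$, (b) implies that, for almost every $F$,
\begin{equation}\delta_\zeta\wedge\delta_{\zeta^\prime}\not\equiv0.\label{transverse}\end{equation}

We claim that, for general $\zeta$, the multivalued form $\theta_\zeta$ has bounded coefficients in local logarithmic frames on $\bar F$. Near $F$, the differentials of $y\circ\Phi_\zeta$ span a subbundle of $\varOmega^1_{\tilde\Gamma}(\log D)$. Let $\mathcal Q$ be the quotient bundle. The form $\Theta^\prime=\phi\bigwedge d\log h_j$ is determined by $\Theta$ modulo $dy_1,\dots,dy_d,d\zeta$. Along each $D_k$ we may therefore compute the image of $\Phi_\zeta^\ast\Theta^\prime$ in $\Lambda^c\mathcal Q\otimes \mathcal M$ with the functions $h_j$ adapted to $D_k$. By \eqref{order}, its pole along $D_k$ has order at most $\kappa b_k$, and it is holomorphic outside $D$. It follows from \eqref{g} that $g^\kappa\Phi_\zeta^\ast\Theta^\prime$ is bounded in $\Lambda^c\mathcal Q\otimes \mathcal M$ near $F$. By (a), it has order zero along $D_0$, and its leading term restricts to $\theta_\zeta$ on $\bar F$. This proves the claim.

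Finally, let $V\to\bar F$ be a resolution of a component of a cyclic cover on which $\hat g^{\,\kappa}$ is single-valued, chosen so that the preimage of the boundary is snc. The manifold $V$ has dimension $2c$ and does not depend on $\zeta$. By the claim, the $\theta_\zeta$ are nonzero logarithmic forms on $V$, with values in the pullback of $\mathcal M$. Now Lemma \ref{rigid} contradicts \eqref{transverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $Y$ be the normalisation of $Z_\zeta$, for an arbitrary $\zeta$. The complement of $Y^\circ=Z_\zeta^\circ$ has codimension at least two, since all strata have even complex dimension. Resolving the closure of $Y^\circ$ in $\tilde Z$, we obtain a resolution $\tilde Y$ of $(Y,Y^\circ)$ which maps to $\tilde Z$. The form $\Theta$ is a nowhere zero section of $K_{\tilde Y}\otimes L^{-1}$ over $Y^\circ$. By Lemma \ref{measure} and Proposition \ref{finite} it is locally square-integrable on $\tilde Y$, and so it extends holomorphically. Now apply Lemma \ref{Gor}.
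\end{proof}

\begin{corollary} The normalised twistor fibres of a four-dimensional twistorial hypercomplex space have only Du Val singularities.\qed
\end{corollary}

\section{Singularities without a twistor space}

We now assume that only one of the complex structures extends across the singular set.

\subsection{Isolated singularities}

\begin{theorem} Let $(Y,o)$ be a normal isolated singularity of complex dimension $2n\geq4$. If $Y\setminus\{o\}$ has a compatible hypercomplex structure, then $(Y,o)$ is rational and Gorenstein.\label{isolated}
\end{theorem}

The proof rests on the following estimate, modelled on the Lelong--Jensen formula for plurisubharmonic currents (cf.\ \cite{Dem}).

\begin{proposition} In the situation of Theorem \ref{isolated}, let $\Omega$ be an admissible form on $Y\setminus\{o\}$, and let $\psi$ be a smooth plurisubharmonic function on $Y\setminus\{o\}$ tending to $-\infty$ at $o$. Then $(\ddJ\psi)^n\wedge\bar\Omega$ has finite mass near $o$.\label{mass}
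\end{proposition}
\begin{proof} Let $U$ be a relatively compact neighbourhood of $o$. We may assume that $\psi>1$ on $\partial U$. Choose a smooth convex function $\chi$ with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)=s$ for $s\geq1$. For $T\geq0$ put
$$u_T=\chi(\psi+T)-T,\qquad \beta_T=\ddJ u_T,\qquad S=\sum_{j=0}^{n-1}\beta_0^j\wedge\beta_T^{n-1-j}.$$
The function $u_T$ is plurisubharmonic, constant near $o$, and equal to $\psi$ near $\partial U$. Moreover $u_T\leq u_0$. The form $S$ is positive and is annihilated by $\partial$ and $\partial_J$. Since $n\geq2$, it vanishes near $o$. Thus $(u_0-u_T)S$ has compact support in $U\setminus\{o\}$, and \eqref{parts} and Lemma \ref{P} yield
$$\int_U(\beta_0^n-\beta_T^n)\wedge\bar\Omega=\int_U\ddJ\bigl((u_0-u_T)S\bigr)\wedge\bar\Omega=\int_U(u_0-u_T)\,S\wedge P\wedge\bar\Omega\geq0.$$
The mass of $(\ddJ\psi)^n\wedge\bar\Omega$ on $U\cap\{\psi>1-T\}$ is therefore at most $\int_U\beta_0^n\wedge\bar\Omega$, which is finite and independent of $T$.
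\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}] An isolated singularity is algebraic \cite[Thm.\ 3.8]{Art}. Choose an algebraic resolution $f:\tilde Y\to Y$ of $(Y,Y\setminus\{o\})$ with a divisor $G=\sum g_iE_i$, $g_i>0$, such that $-G$ is $f$-ample. Over a small Stein neighbourhood of $o$, the bundle $K_{\tilde Y}$ has the form \eqref{LA}, owing to \S\ref{positive}. By Lemma \ref{Gor}, it suffices to show that all $a_i$ are nonnegative.

Give $\sO(G)$ a metric of negative curvature, and let $\psi_0$ be the logarithm of the norm of its canonical section. Then $i\partial\bar\partial\psi_0$ extends across $E$ as a K\"ahler form $\omega$. We may assume that $\psi_0<-1$. The function $\psi=\psi_0-\log(-\psi_0)$ satisfies
$$i\partial\bar\partial\psi\geq\omega+\psi_0^{-2}\,i\partial\psi_0\wedge\bar\partial\psi_0.$$
Take coordinates near a point of $E_i=\{t=0\}$ which lies on no other component of $E$. There, $\sqrt{\det(\psi_{j\bar k})}$ is at least a positive multiple of $\bigl|t\log|t|\bigr|^{-1}$. Suppose that an admissible form $\Omega$ has $|\Omega/dz|$ comparable to $|t|^b$. Then \eqref{det} and Proposition \ref{mass} show that $|t|^{b-1}\bigl|\log|t|\bigr|^{-1}$ is integrable near $0\in\C$. This means that
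\begin{equation} b>-1.\label{b}\end{equation}

For a rational $\varepsilon>0$, the $\mathbb Q$-line bundle $L\otimes\sO(-\varepsilon G)$ is $f$-ample, and so it has a metric of positive curvature near $E$. Outside $E$ this is a metric on the canonical bundle. The corresponding admissible form has $b=a_i+\varepsilon g_i$. Letting $\varepsilon\to0$, we obtain $a_i\geq-1$ for all $i$.

Suppose that $a_i=-1$ for some $i$. We produce an admissible form with $b=-1$ by a standard argument (cf.\ \cite{OX}). Take $Y$ affine, and let $Y^\prime\to Y$ be a $\mathbb Q$-factorial minimal model over $Y$ of the klt pair $(\tilde Y,\frac12E)$ \cite{BCHM}. Let $E^\prime$ be the pushforward of $E$. We have $K_{\tilde Y}+\frac12E\equiv\sum(a_i+\frac12)E_i$ over $Y$, and the pushforward of this divisor is nef. By the negativity lemma, only divisors with $a_i=-1$ survive on $Y^\prime$. Hence $K_{Y^\prime}+E^\prime\equiv0$ over $Y$. By the same lemma, $K_{Y^\prime}+E^\prime$ and $K_{\tilde Y}-A$ have the same pullback to a common resolution.

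It follows that $(Y^\prime,E^\prime)$ is log canonical, but not klt. Since $Y^\prime$ is klt, $E^\prime\neq0$. Since $-E^\prime$ is nef over $Y$, the support of $E^\prime$ is the whole fibre over $o$. The projective scheme $E^\prime$ is Cohen--Macaulay \cite[Cor.\ 5.25]{KM} and, together with its different, it is a semi-log canonical pair \cite[\S4.1]{Kol}. Gongyo \cite{Gon} proved that a numerically trivial log canonical divisor of a projective semi-log canonical pair is torsion. Thus $m(K_{Y^\prime}+E^\prime)|_{E^\prime}$ has a nowhere zero section for a sufficiently divisible $m$. This section lifts to $Y^\prime$, because
$$H^1\bigl(Y^\prime,K_{Y^\prime}+(m-1)(K_{Y^\prime}+E^\prime)\bigr)=0$$
by the Kawamata--Viehweg theorem. We obtain an $m$-canonical form, the divisor of which on $\tilde Y$ equals $mA$ near $E$. The $m$-th root of its modulus defines an admissible form near $o$ with $b=a_i=-1$. This contradicts \eqref{b}.
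\end{proof}

\subsection{Hyperk\"ahler singularities}

\begin{theorem} Let $Y$ be a normal complex space, and let $Y^\circ\subset\Reg(Y)$ be the complement of an analytic set of codimension at least two. If $Y^\circ$ has a compatible hyperk\"ahler metric, then $Y$ has symplectic singularities.\label{hk}
\end{theorem}
\begin{proof} Let $\omega$ be the K\"ahler form and $\eta$ the holomorphic symplectic form. By Hartogs' theorem, $\eta$ extends to a symplectic form on $\Reg(Y)$. We have to extend it to a resolution $f:\tilde Y\to Y$ of $(Y,Y^\circ)$. The question is local, so we may assume that there is a finite surjective map $p$ from $Y$ to a ball $B\subset\C^m$.

The current $p_\ast\omega$ is closed and positive outside $p(Y\setminus Y^\circ)$. Closed positive $(1,1)$-currents extend across analytic sets of codimension two \cite{Har}. Hence $p_\ast\omega=i\partial\bar\partial u$ for a plurisubharmonic function $u$ on $B$. The function $v=u\circ p\circ f$ is plurisubharmonic on $\tilde Y$. It satisfies $i\partial\bar\partial v\geq\omega$ outside an analytic set, and hence on $Y^\circ$.

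It is enough to extend $\eta$ across a smooth point of $E$. Take coordinates $z_1,\dots,z_m$ near a closed polydisc on which $E=\{z_1=0\}$, and assume that $v\leq0$ there. Fix a nonzero test function $\chi(z_2,\dots,z_m)\geq0$. Let $\langle h\rangle_r$ be the integral of $\chi h$ over $\{|z_1|=r\}$, with respect to $\arg z_1$ and $z_2,\dots,z_m$. Since $i\partial\bar\partial v$ has locally finite mass,
\begin{equation}\int_0^{1/2}\langle\omega_{1\bar1}\rangle_r\,r\,dr<\infty.\label{normal}\end{equation}
The integral of $v$ over the part of the polydisc where $|z_1|=r$ is an increasing convex function of $\log r$. It is therefore $O(|\log r|)$. Integrating by parts in $z_j$, we obtain, for almost all $r<1/2$,
\begin{equation}\langle\omega_{j\bar j}\rangle_r\leq C|\log r|,\qquad j\geq2.\label{tangential}\end{equation}

Suppose that a coefficient $\eta_{jk}$, $j<k$, does not extend. Then one of its negative Laurent coefficients in $z_1$ is nonzero, and $\langle|\eta_{jk}|\rangle_r\geq \epsilon/r$ for some $\epsilon>0$. Since $\eta$ has constant norm, $|\eta_{jk}|^2\leq C\omega_{j\bar j}\omega_{k\bar k}$. The Cauchy--Schwarz inequality gives
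$$\epsilon^2r^{-2}\leq C\langle\omega_{j\bar j}\rangle_r\langle\omega_{k\bar k}\rangle_r.$$
If $j\geq2$, this contradicts \eqref{tangential}. If $j=1$, it bounds $\langle\omega_{1\bar1}\rangle_r$ from below by a multiple of $r^{-2}|\log r|^{-1}$, which contradicts \eqref{normal}.
\end{proof}

According to \cite[Cor.\ 1.3]{Oda}, the regular part of every algebraic symplectic singularity has, locally, a compatible hyperk\"ahler metric. Therefore:

\begin{corollary} The germ of a normal algebraic variety at a point, with an algebraic symplectic form on its regular locus, is analytically a symplectic singularity if and only if its regular part has a compatible hyperk\"ahler metric.
\end{corollary}
\begin{proof} Sufficiency is Theorem \ref{hk}. Conversely, a symplectic germ is rational and Gorenstein. The given algebraic form then extends to a resolution \cite{Nam}, and Odaka's theorem applies.
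\end{proof}

\section{An example}

We shall show that ``rational and Gorenstein'' cannot be replaced with ``symplectic'' in Theorems \ref{main} and \ref{isolated}. We use Joyce's hypercomplex quotient \cite{Joy}. For $\lambda>0$, let $W_i$ and $A_i$ be the columns of
$$W=\begin{pmatrix}1&0&1&1\\0&1&1&-1\end{pmatrix},\qquad A=\begin{pmatrix}1&0&1&1\\0&1&1&-\lambda\end{pmatrix}.$$
The corresponding $2\times2$ minors of $W$ and $A$ are nonzero and have the same signs, and any three of the $W_i$ generate $\oZ^2$. Let $T=U(1)^2$ act on $\oH^4$, with coordinates $q_i=(z_i,w_i)$, so that $z_i$ has weight $W_i$ and $w_i$ has weight $-W_i$. Put
$$\mu=\sum_{i=1}^4 A_i\otimes\bigl(|z_i|^2-|w_i|^2,\,2z_iw_i\bigr),\qquad X_\lambda=\mu^{-1}(0)/T.$$
At a nonzero point of $\mu^{-1}(0)$ at least three $q_i$ are nonzero. Hence $T$ acts freely there, and the matrix $\sum|q_i|^2A_iW_i^T$ is invertible by the Cauchy--Binet formula. The latter is Joyce's transversality condition, and so $X_\lambda\setminus\{0\}$ is a hypercomplex manifold. For $\lambda=1$ it is a hyperk\"ahler quotient.

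Let $C\subset\C^8$ be given by $\sum A_iz_iw_i=0$. It is a complete intersection of dimension six with a one-dimensional singular locus, and so it is normal. Put $Y_\lambda=C/\!\!/T^\C$. At a point of $C$, the products $z_iw_i$ are either all zero or at least three of them are nonzero. It follows that, outside the null cone, the weights of the nonzero coordinates involve at least three indices and lie in no closed half-plane. Therefore $Y_\lambda\setminus\{0\}$ is the smooth geometric quotient of this open set by a free action. The null cone lies in $\{z_iw_i=0\ \forall i\}$, which has codimension two in $C$.

The vectors $\pm A_i$ and $\pm W_i$ have the same cyclic order, so a nonzero point of $\mu^{-1}(0)$ does not lie in the null cone. The resulting map $X_\lambda\setminus\{0\}\to Y_\lambda\setminus\{0\}$ is a local biholomorphism by transversality, and it is proper by homogeneity. Its degree is constant in $\lambda$, and equals one for $\lambda=1$ by the Kempf--Ness theorem. Thus $X_\lambda\simeq Y_\lambda$. The action of $SU(2)$ on $X_\lambda$, which rotates the complex structures, then identifies $X_\lambda\times\oP^1$ with the complex space $\bigl(Y_\lambda\times(\C^2\setminus\{0\})\bigr)/\C^\ast$. Consequently $X_\lambda$ is a twistorial hypercomplex space, and its fibre $Y_\lambda$ has a normal isolated singularity.

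\begin{proposition} If $\lambda\neq1$, then no punctured neighbourhood of $0$ in $Y_\lambda$ has a holomorphic symplectic form.
\end{proposition}
\begin{proof} Let $\eta$ be such a form, and let $\eta=\sum\eta_j$ be its decomposition into weights for the scaling of $\C^8$. On a complete intersection with singular locus of codimension at least $p+2$, the sheaf $\varOmega^p$ is reflexive \cite{Vet}. Hence the pullback of $\eta_j$ to $C$ is the restriction of a polynomial $2$-form of weight $j$. In particular $\eta_j=0$ for $j<2$.

The residue form of $C$, contracted with the generators of $T^\C$, is a nowhere zero volume form of weight $4$ on $Y_\lambda\setminus\{0\}$. The quotient of $\eta^2$ by this form extends to a function which is nonzero at $0$. Therefore $\eta_2\neq0$.

By $T$-invariance, the pullback of $\eta_2$ is $\sum c_i\,dz_i\wedge dw_i$ with constant $c_i$. It annihilates the orbit directions, and so $\sum c_iW_iz_iw_i$ vanishes on $C$. Hence $c_iW_i=BA_i$ for some $2\times2$ matrix $B$. The first three columns give $B=c_1\operatorname{Id}$ and $c_1=c_2=c_3$. The last one gives $c_4=c_1=\lambda c_1$. If $\lambda\neq1$, all $c_i$ vanish, which is a contradiction.
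\end{proof}

\section{Applications}

\subsection{Cones and quotients}

Rational Gorenstein singularities are klt, and the link of an isolated klt singularity has finite fundamental group \cite{Bra}. Theorem \ref{isolated} therefore gives a topological obstruction to the existence of a hypercomplex structure.

\begin{corollary} If a normal isolated singularity of complex dimension at least four has a hypercomplex punctured neighbourhood, then its link has finite fundamental group.\qed
\end{corollary}

In particular, consider a hypercomplex cone $M$ of real dimension at least eight, such that $M\cup\{o\}$ is a complex space, as in \cite[\S4.2]{Bie}. The normalisation of $M\cup\{o\}$ is rational and Gorenstein, and $\pi_1(M)$ is finite.

\begin{remark} Consider a hyperk\"ahler quotient by a compact group, the action of which extends to a holomorphic action of its complexification. The quotient is a complex space, stratified by hyperk\"ahler manifolds \cite{DS,May}. The strata have even complex dimension, so Theorem \ref{hk} applies to its normalisation.
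\end{remark}

\subsection{Compact K\"ahler spaces}

Verbitsky \cite{V3} proved that a compact K\"ahler manifold with a compatible hypercomplex structure is holomorphically symplectic. Theorem \ref{isolated} allows us to extend this to isolated singularities. The last step of the proof is his.

\begin{theorem} Let $Y$ be a connected compact normal K\"ahler space of dimension $2n\geq4$ with isolated singularities. If $\Reg(Y)$ has a compatible hypercomplex structure, then it has a holomorphic symplectic form which extends to a resolution of $Y$.\label{compact}
\end{theorem}
\begin{proof} Let $\tilde Y$ be a resolution of $(Y,\Reg(Y))$. It is K\"ahler, and $K_{\tilde Y}$ has the form \eqref{LA}. A flat Hermitian metric on $L$ gives an admissible form $\Omega$ on $\Reg(Y)$ with $\varphi$ pluriharmonic. Thus $P=\alpha\wedge\tau\alpha$ in Lemma \ref{P}.

Near each singular point, replace the K\"ahler potential $u$ with a regularised maximum of $u+\varepsilon\chi\log|z|^2$ and a large negative constant. Here $z$ is a local embedding centred at the point, $\chi$ is a cut-off function, and $\varepsilon$ is small. We obtain a closed semipositive $(1,1)$-form with compact support in $\Reg(Y)$, which is definite outside an arbitrarily small neighbourhood of the singular set. Applying $\ddJ$ to its local potentials gives a positive form $\beta$ with compact support and $\partial\beta=\partial_J\beta=0$. By \eqref{parts},
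$$0=\int\beta^{n-1}\wedge\ddJ\bar\Omega=\int\beta^{n-1}\wedge\alpha\wedge\tau\alpha\wedge\bar\Omega.$$
Hence $\alpha=0$ outside the chosen neighbourhood, and therefore everywhere. This means that $\Omega$ is holomorphic. By Theorem \ref{isolated} it extends to $\tilde Y$.

Since $\partial\beta=0$, Hodge theory on $\tilde Y$ gives $\beta=\eta+\partial\gamma$ with $\eta$ a closed holomorphic $2$-form. Then $\int\eta^n\wedge\bar\Omega=\int\beta^n\wedge\bar\Omega>0$. The function $\eta^n/\Omega$ is holomorphic on $\Reg(Y)$, hence constant, and it is not zero. Therefore $\eta$ is symplectic on $\Reg(Y)$.
\end{proof}

\end{document}
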